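# A direct proof that ideals of $a$-fold products of linear forms have linear resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I_a$ be the ideal generated by the $a$-fold products of a finite list of linear forms. By comparing orders of vanishing, we show that $I_a/I_{a+1}$ is a direct sum of coordinate rings of linear subspaces. The linear resolution and the primary decomposition of $I_a$ each follow in a few lines. This gives a short, self-contained proof of the theorem of Tohăneanu and Xie, over any field and without their genericity hypothesis, and of the Geramita–Harbourne–Migliore conjecture.

## 1. Introduction

Let $K$ be any field, let $R=K[x_0,\dots,x_n]$, and let $M=(x_0,\dots,x_n)$. Let $L_1,\dots,L_N\in R$ be nonzero linear forms. Repeated and proportional forms are allowed. For $S\subseteq\{1,\dots,N\}$ put
$$
L_S=\prod_{i\in S}L_i,\qquad P_S=(L_i: i\notin S).
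$$
Thus $P_S$ is the prime ideal generated by the forms omitted from the product $L_S$. The ideals of $a$-fold products, $I_a=(L_S:|S|=a)$, form a chain
$$
R=I_0\supseteq I_1\supseteq\dots\supseteq I_N\supseteq I_{N+1}=0 .
$$
Let $\Gamma$ be the set of all the primes $P_S$. For $P\in\Gamma$, let $d(P)$ be the number of indices $i$ with $L_i\notin P$. We set $P^e=R$ for $e\le 0$.

**Theorem.** *Let $0\le a\le N$.*

**(a)** *There is a family $\mathcal B_a$ of $a$-element subsets of $\{1,\dots,N\}$ and an isomorphism of graded $R$-modules*
$$
I_a/I_{a+1}\;\cong\;\bigoplus_{S\in\mathcal B_a}(R/P_S)(-a).
$$

**(b)** $\displaystyle I_a=\bigcap_{P\in\Gamma}P^{\,a-d(P)}$.

**(c)** *$I_a$ has a linear graded free resolution.*

### Previous results

Statement (c) appears as a conjecture in [AGT, Conjecture 1]. We know of three proofs that cover lists with *generic support*. This condition means that, after proportional copies are removed, any $r$ of the forms are linearly independent, where $r$ is the dimension of the span of the list.

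- **Tohăneanu and Xie** [TX, Theorem 2.3 and Corollary 2.4] proved (c) and (b) for generic support. They deduced the Geramita–Harbourne–Migliore conjecture [GHM, Conjecture 4.1]. They compute the saturation of $I_a$ by localizing to a monomial case. They then prove a colon identity and a regularity bound by induction on the size and rank of the list.

- **Lin and Shen** [LS, §3] gave a shorter proof of (c) for generic support, by transferring linear quotients from monomial ideals to their generic specializations. That argument uses genericity and flat base change. The primary decomposition needs a separate argument.

- **Burity, Tohăneanu and Xie** [BTX, Theorem 2.2] proved (b) and (c) for arbitrary lists, which is the strongest previous result. They prove both statements together by induction on size and rank, with base cases taken from earlier papers. The inductive step uses a colon identity, the local cohomology description of regularity, and a computation of the saturation by localization.

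### What is new

Statements (b) and (c) are therefore known. The contribution here is their proof, together with the splitting (a), which I have not found in the literature.

All three parts come from one elementary lemma, and the list of forms stays fixed throughout. There is no deletion or restriction, colon identity, saturation, localization, local cohomology, or reduction to monomial ideals. The only homological tools in the proof of the Theorem are the Koszul complex and the long exact sequence of Tor.

The idea of grouping the products $L_S$ by the span of the omitted forms is due to Orlik and Terao [OT, Lemma 3.2]; see also Berget [B, §2]. They use it to decompose the $K$-span of the products as a direct sum. Our lemma is an analogue with polynomial coefficients, and its proof does not use their result.

Section 2 contains the whole proof. Section 3 deduces the Geramita–Harbourne–Migliore conjecture. Section 4 shows, as a by-product, that $I_a$ has linear quotients for every list.

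## 2. Proof of the Theorem

Write $J_a=\bigcap_{P\in\Gamma}P^{\,a-d(P)}$. An $a$-fold product has at most $d(P)$ factors outside $P$, so it has at least $a-d(P)$ factors in $P$. Also, multiplying a product by an omitted form gives a product with one more factor. Hence
$$
I_a\subseteq J_a\qquad\text{and}\qquad P_S\,L_S\subseteq I_{|S|+1}. \tag{1}
$$

We need one standard observation.

> **(∗)** Let $P$ be an ideal generated by linear forms. Let $h_1,\dots,h_k$ be linearly independent over $K$, each a product of $e$ linear forms lying in $P$. If $g_j\in R$ and $\sum_j g_jh_j\in P^{e+1}$, then every $g_j$ lies in $P$.

To see this, choose coordinates $R=K[\mathbf y,\mathbf z]$ with $P=(\mathbf y)$. The part of $\sum g_jh_j$ of degree $e$ in $\mathbf y$ is $\sum g_j(0,\mathbf z)\,h_j(\mathbf y)$, and it must vanish. Comparing coefficients of each monomial in $\mathbf z$ gives $g_j(0,\mathbf z)=0$ for all $j$.

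Now define $\mathcal B_a$. For each $P\in\Gamma$, choose from the products $L_S$ with $|S|=a$ and $P_S=P$ a basis of their $K$-span. Let $\mathcal B_a$ consist of the chosen sets $S$, one for each basis element, as $P$ ranges over $\Gamma$. The products $L_S$ with $S\in\mathcal B_a$ generate $I_a$.

**Lemma.** *If $g_S\in R$ and $\sum_{S\in\mathcal B_a}g_SL_S\in J_{a+1}$, then $g_S\in P_S$ for every $S\in\mathcal B_a$.*

*Proof.* By (1), the terms with $g_S\in P_S$ lie in $J_{a+1}$, so we may delete them. Suppose that some terms remain. Among their primes $P_S$, choose one, $P$, that is minimal under inclusion. Put $e=a-d(P)$. The sum of the remaining terms lies in $J_{a+1}\subseteq P^{e+1}$.

Consider a remaining term with $P_S\ne P$. By minimality $P_S\not\subseteq P$, so $L_S$ omits one of the $d(P)$ forms outside $P$. Therefore at least $e+1$ of its factors lie in $P$, and $L_S\in P^{e+1}$.

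Consider a remaining term with $P_S=P$. Then $L_S$ omits none of the forms outside $P$. So $L_S=u\,h_S$, where $u=\prod_{i:\,L_i\notin P}L_i$ and $h_S$ is a product of $e$ forms lying in $P$. These $h_S$ are linearly independent by the choice of $\mathcal B_a$.

It follows that $\sum (ug_S)\,h_S\in P^{e+1}$, where the sum runs over the remaining terms with $P_S=P$. By (∗), $ug_S\in P$ for each of these terms. Since $P$ is prime and contains no factor of $u$, we get $g_S\in P=P_S$. But such terms were deleted, a contradiction. ∎

**Proof of (a).** Consider the graded map
$$
\bigoplus_{S\in\mathcal B_a}(R/P_S)(-a)\longrightarrow I_a/I_{a+1},\qquad (g_S)\longmapsto\sum g_SL_S .
$$
It is well defined by (1), and it is surjective because these $L_S$ generate $I_a$. It is injective by the Lemma, since $I_{a+1}\subseteq J_{a+1}$. ∎

**Proof of (b).** We have $I_0=J_0=R$. Suppose that $I_a=J_a$, and let $g\in J_{a+1}$. Since $J_{a+1}\subseteq J_a=I_a$, we can write $g=\sum_{S\in\mathcal B_a}g_SL_S$. The Lemma gives $g_S\in P_S$ for all $S$, so $g\in I_{a+1}$ by (1). Hence $I_{a+1}=J_{a+1}$. ∎

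**Proof of (c).** We may assume $a\ge1$. Recall that $\operatorname{reg}X\le r$ means $\operatorname{Tor}_i^R(X,K)_j=0$ for all $j>i+r$. By the long exact sequence of Tor, this property is preserved under extensions.

The Koszul complex on a basis of the linear forms in $P_S$ resolves $R/P_S$, so $\operatorname{reg}\,(R/P_S)(-k)\le k$. By (a), $\operatorname{reg}(I_k/I_{k+1})\le k$ for each $k$. The chain $R=I_0\supseteq\dots\supseteq I_a$ now gives $\operatorname{reg}(R/I_a)\le a-1$.

Thus $\operatorname{Tor}_i^R(I_a,K)\cong\operatorname{Tor}^R_{i+1}(R/I_a,K)$ vanishes in degrees above $i+a$. It vanishes in degrees below $i+a$ because $I_a$ is generated in degree $a$. So the minimal free resolution of $I_a$ is linear. ∎

## 3. The Geramita–Harbourne–Migliore conjecture

Let $\ell_1,\dots,\ell_s\in R$, with $s\ge n+1$, be linear forms of which any $n+1$ are linearly independent. For $1\le j\le n$, the star configuration $V_j\subset\mathbb P^n$ is the union of the $j$-fold intersections of the hyperplanes $\ell_i=0$. Its ideal $I(V_j)=I(V_j)^{(1)}$ and the symbolic powers of that ideal are given by
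$$
I(V_j)^{(e)}=\bigcap_{i_1<\dots<i_j}(\ell_{i_1},\dots,\ell_{i_j})^e .
$$

**Corollary 1** ([GHM, Conjecture 4.1]; [TX, Theorem 3.2]). *For $1\le c\le n$ and $m\ge1$, the ideal $I(V_c)^m$ has a linear resolution, and*
$$
I(V_c)^m=I(V_c)^{(m)}\cap I(V_{c+1})^{(2m)}\cap\dots\cap I(V_n)^{((n-c+1)m)}\cap M^{(s-c+1)m}.
$$

*Proof.* Put $b=s-c+1$, and let $F$ be the ideal of $b$-fold products of $\ell_1,\dots,\ell_s$. Let $\Sigma$ be the list in which each $\ell_i$ occurs $m$ times.

First, $F^m$ is the ideal of $mb$-fold products of $\Sigma$. Each product of $m$ generators of $F$ is clearly such a product. Conversely, write out the factors of an $mb$-fold product with equal factors adjacent, and deal them cyclically into $m$ piles. No factor occurs more than $m$ times, so each pile consists of $b$ distinct forms.

By (c), $F^m$ has a linear resolution. Next apply (b) to $\Sigma$. A prime generated by $j\le n$ of the $\ell_i$ contains none of the others, so it has $d(P)=m(s-j)$ and exponent $m(j-c+1)$. The only other prime in $\Gamma$ is $M$, and $d(M)=0$. Therefore
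$$
F^m=\bigcap_{j=c}^{n}I(V_j)^{(m(j-c+1))}\;\cap\;M^{mb}. \tag{2}
$$

It remains to check that $F=I(V_c)$. This is known [TX, Lemma 3.1], but it also follows from (a), applied to the list $\ell_1,\dots,\ell_s$. The quotients in the chain $F=I_b\supseteq\dots\supseteq I_{s+1}=0$ are direct sums of shifts of modules $R/P_S$. Each of these $P_S$ is generated by at most $s-b=c-1$ linear forms. Hence $\operatorname{pd}F\le c-1$, and so $\operatorname{pd}(R/F)\le c$.

By the Auslander–Buchsbaum formula, every associated prime of $R/F$ has height at most $c$. So in the primary decomposition (2) with $m=1$, the components of height greater than $c$ can all be dropped. This leaves $F=I(V_c)$. ∎

## 4. Linear quotients

An ideal has *linear quotients* if it has minimal homogeneous generators $f_1,\dots,f_k$ such that every colon ideal $(f_1,\dots,f_{j-1}):f_j$ is generated by linear forms. Lin and Shen [LS] proved this for $I_a$ when the support is generic. The splitting (a) removes that hypothesis.

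**Corollary 2.** *For every list $L_1,\dots,L_N$ and every $1\le a\le N$, the ideal $I_a$ has linear quotients with respect to a sequence of $a$-fold products.*

*Proof.* Fix $a$ and use induction on $N$. If $N=a$, the ideal is principal. Let $N>a$, and write $I'_k$, $P'_S$ and $\mathcal B'_k$ for the objects attached to $L_1,\dots,L_{N-1}$. Since $I_a=I'_a+L_NI'_{a-1}$, part (a) gives
$$
I_a/I'_a=L_N\cdot(I'_{a-1}/I'_a)=\bigoplus_{S\in\mathcal B'_{a-1}}R\cdot\overline{L_NL_S}.
$$
The summand indexed by $S$ is zero if $L_N\in P'_S$. Otherwise its annihilator is $P'_S$, because $P'_S$ is prime.

Take the sequence of generators of $I'_a$ given by induction, and append the products $L_NL_S$ with $S\in\mathcal B'_{a-1}$ and $L_N\notin P'_S$, in any order. Because the sum above is direct, the colon ideal at $L_NL_S$ is $P'_S$. The generators all have degree $a$, and none lies in the ideal of its predecessors, so they are minimal. ∎

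**Remark.** Conca and Herzog [CH, Theorem 3.1] proved that every product of ideals generated by linear forms has a linear resolution. The quotients $I_a/I_{a+1}$ connect that theorem to ours. For $H=\prod_{i=1}^N(L_i,t)\subset R[t]$, one has
$$
H/tH=\bigoplus_{a=0}^N(I_a/I_{a+1})\,t^{N-a}.
$$
Since $t$ is a nonzerodivisor on $H$, their theorem also yields $\operatorname{reg}(I_a/I_{a+1})\le a$, and hence (c). That route moves the work into the Conca–Herzog theorem. The proof in Section 2 is independent of it.
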